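\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ktp}{\kappa_{\mathrm{tp}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{From Edge Marginals to Sharp Bounds for Multipoint Knot Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the round circle is the only minimizer of the symmetrized tangent-point energy among simple closed rectifiable curves of given length, for every exponent \(p\ge2\) and in every ambient dimension.
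This settles the last open case of a conjecture of Strzelecki, Szuma\'nska and von der Mosel.
The result includes the scale-invariant symmetric energy of Buck and Simon, allows singular weights, and comes with a stability estimate in \(H^{3/2}\).

We also show that integral Menger curvature detects the unknot at the scale-invariant exponent \(p=3\): every nontrivial tame knot has at least \(41/40\) times the energy of a circle.
Detection was previously known for \(p>3\), and it fails for \(2\le p<3\).

Both proofs compare a multipoint energy with the distribution of a single edge, resembling a comparison used in simplicial hyperelasticity.
\end{abstract}

\section{Introduction and motivation}

The theorems of Fenchel and of F\'ary and Milnor say that no closed curve has less total curvature than a circle, and that knotted curves have a definite amount more.
The same two properties are expected of the self-repulsive energies of geometric knot theory.
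An energy is called \emph{basic} if the round circle is its only minimizer at fixed length.
It \emph{detects the unknot} if its infimum over nontrivial knots exceeds its infimum over trivial ones.
For pairwise potentials much is known.
Freedman, He and Wang~\cite{FHW} proved both properties for the M\"obius energy, and Abrams, Cantarella, Fu, Ghomi and Howard~\cite{ACFGH} proved that a large class of such potentials is basic.

Gonzalez and Maddocks~\cite{GM} proposed energies in which the interacting objects are triangles.
To describe them, let \(\T=\R/2\pi\Z\) and \(N\ge2\).
A \emph{loop} is an injective Lipschitz map \(\gamma:\T\to\R^N\) whose tangent \(\tau=\gamma'\) has unit length almost everywhere.
All our energies are homogeneous under dilations, so fixing the length to be \(2\pi\) loses nothing.
The \emph{Menger curvature} \(\kappa(x_0,x_1,x_2)\) of three distinct points is the reciprocal of their circumradius.
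When two of the points merge along the loop, it becomes the \emph{tangent-point curvature}
\[
 \ktp(s,t)=\frac{2\,|\tau(s)\wedge(\gamma(t)-\gamma(s))|}{|\gamma(t)-\gamma(s)|^2}.
\]
Integral Menger curvature, the tangent-point energy and the symmetrized tangent-point energy are
\begin{gather*}
 \M_p(\gamma)=\int_{\T^3}\kappa\bigl(\gamma(s_0),\gamma(s_1),\gamma(s_2)\bigr)^p\dd s_0\dd s_1\dd s_2,\\
 \E_p(\gamma)=\int_{\T^2}\ktp(s,t)^p\dd s\dd t,\qquad
 \E_p^{\rm sym}(\gamma)=\int_{\T^2}\bigl(\ktp(s,t)\,\ktp(t,s)\bigr)^{p/2}\dd s\dd t .
\end{gather*}
The first is scale invariant for \(p=3\), and the other two for \(p=2\).

Strzelecki, Szuma\'nska and von der Mosel~\cite[Section~1.1]{SSvdM} conjectured that, above these critical exponents, all three energies are basic, as is a fourth energy \(\mathcal I_p\) that dominates \(\E_p\) and agrees with it on circles.
They also asked whether \(\M_p\) detects the unknot, and what happens at the critical exponents.
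The conjecture for \(\E_p\), and hence for \(\mathcal I_p\), follows from a sharp bound for \(\E_1\) due to Volkmann and Blatt~\cite{Volkmann}.
That result has been extended to two-parameter tangent-point energies by D\"ohrer and Dohmen~\cite{DD}, and to hypersurfaces by Dohmen and von der Mosel~\cite{DvdM}.
Very recently, Dohmen and Scholtes~\cite{DS} proved that circles uniquely minimize \(\M_p\) among embedded \(C^1\) curves for \(p\ge2\), and deduced that \(\M_p\) detects the unknot for \(p>3\).
To our knowledge the conjecture has remained open for \(\E_p^{\rm sym}\), and unknot detection has remained open for \(\M_3\).
Since \(\E_p^{\rm sym}\le\E_p\), lower bounds for \(\E_p\) give no information on the symmetrized energy.

We solve both problems with comparisons that have an analogue in nonlocal mechanics.
Evgrafov and Pedregal~\cite{EP} study energies of interacting simplices.
They obtain coercivity by keeping one edge of the simplex, integrating out the remaining variables, and estimating the two-point energy of the resulting \emph{edge marginal}.
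Their comparison holds simplex by simplex.
This is not available for curvature, which vanishes on every collinear triple whatever its edge lengths.
We show that a comparison does hold after averaging, and that it can be made exact on the circle.

This gives two results.

First, for \(p\ge2\) and \(0\le\beta<1\), the circle is the only minimizer of
\begin{equation}\label{eq:S}
 \Sy_{p,\beta}(\gamma)=\int_{\T^2}\frac{\bigl(\ktp(s,t)\,\ktp(t,s)\bigr)^{p/2}}{|\gamma(t)-\gamma(s)|^{\beta}}\dd s\dd t ,
\end{equation}
and the energy deficit controls the squared \(H^{3/2}\)-distance to a circle (Theorem~\ref{thm:main} and Corollary~\ref{cor:stability}).
The case \(\beta=0\) proves the conjecture for \(\E_p^{\rm sym}\) and includes the critical exponent.
For \(\beta\ge1\) the circle has infinite energy.

Second, \(\M_3(\gamma)\ge\frac{41}{40}(2\pi)^3\) for every nontrivial tame knot, while circles have energy \((2\pi)^3\).
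An explicit gap for every \(p\ge3\) follows, and the exponent \(3\) cannot be lowered (Theorem~\ref{thm:gap}).

Section~\ref{sec:relation} connects the energies with simplicial gradients and with earlier work.
Section~\ref{sec:marginals} introduces the edge marginals of a loop and derives a differential inequality for their moments.
We integrate this inequality in Section~\ref{sec:circle}.
Section~\ref{sec:unknot}, which can be read independently of Sections~\ref{sec:marginals} and~\ref{sec:circle}, treats Menger curvature.
Section~\ref{sec:end} lists some remaining questions.

\section{Relation to existing multipoint energies}\label{sec:relation}

\subsection{Menger curvature as a simplicial energy}

Consider a nondegenerate triangle with vertices \(x_0\), \(x_0+h_1\), \(x_0+h_2\) and edge matrix \(H=[h_1,h_2]\).
The simplicial gradient~\cite{EP} of a scalar function \(q\) is
\[
 Dq(x_0;H)=\bigl[q(x_0+h_1)-q(x_0),\ q(x_0+h_2)-q(x_0)\bigr]H^\dagger ,
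\]
where \(H^\dagger\) is the Moore--Penrose inverse.
For \(q(x)=|x-x_0|^2/2\), its transpose is the vector \(w\in\operatorname{range}H\) with \(w\cdot h_i=|h_i|^2/2\).
Thus \(x_0+w\) is the circumcentre, and
\begin{equation}\label{eq:menger}
 \kappa=\frac1{|Dq(x_0;H)|}=\frac{2\,|h_1\wedge h_2|}{|h_1|\,|h_2|\,|h_1-h_2|}.
\end{equation}
In this sense \(\M_p\) is a two-neighbour simplicial energy carried by a curve.
We take this viewpoint and the term \emph{edge marginal} from~\cite{EP}, but none of its theorems.

\subsection{The symmetrized tangent-point energy}

The density of \(\E_p^{\rm sym}\) is a limit of four-point interactions.
It involves the two faces of the tetrahedron \(\gamma(s),\gamma(s+\varepsilon),\gamma(t),\gamma(t+\varepsilon)\) that share the edge from \(\gamma(s)\) to \(\gamma(t)\).
This is the edge that we shall keep.

Up to a constant factor, \(\E_2^{\rm sym}\) is the symmetric energy of Buck and Simon~\cite{BS}.
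Replacing the geometric mean of \(\ktp(s,t)^p\) and \(\ktp(t,s)^p\) in~\eqref{eq:S} by the arithmetic mean gives, up to a constant factor, the generalized tangent-point energies of Blatt and Reiter~\cite{BR}.
This replacement increases the energy and does not change it on circles, so our lower bounds hold for those energies too.

\begin{remark}[The exponent \(p=1\)]\label{rem:p1}\rm
For \(\E_p\) one can prove the sharp bound at \(p=1\) and then apply H\"older's inequality.
For \(\E_p^{\rm sym}\) the bound at \(p=1\) is false.
On a smooth convex plane loop, the chord from \(\gamma(s)\) to \(\gamma(t)\) turns through the angle \(\pi\) with speed \(\ktp(t,s)/2\), so \(\E_1=4\pi^2\).
On a noncircular ellipse \(\ktp\) is not symmetric, as one sees at two adjacent vertices.
Hence \(\E_1^{\rm sym}<4\pi^2\) there, whereas the circle has \(\E_1^{\rm sym}=4\pi^2\).
\end{remark}

\begin{remark}[Plane curves]\rm
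For smooth plane loops, the inequality \(\E_2^{\rm sym}\ge4\pi^2\) can be read off from classical potential theory.
The kernel of the Neumann--Poincar\'e operator has modulus \(\ktp/2\pi\), and its spectrum is real and contains \(1\); see~\cite{KPS}.
So the trace of its square is at least \(1\).
This argument is confined to the plane.
Signed versions of \(\E_2^{\rm sym}\) for space curves are studied in~\cite{OS,IN}.
\end{remark}

\section{Edge marginals of a loop}\label{sec:marginals}

\subsection{Definition and basic properties}

Fix a loop \(\gamma\).
On the strip \(\{(s,t)\in\R^2:0<t-s<2\pi\}\) we write
\[
 u=t-s,\qquad v=\frac{s+t}2,\qquad h=\gamma(t)-\gamma(s),\qquad r=|h|,\qquad K=\ktp(s,t)\,\ktp(t,s).
\]
Subscripts \(s,t,u,v\) denote partial derivatives, so that \(\partial_s=\frac12\partial_v-\partial_u\) and \(\partial_t=\frac12\partial_v+\partial_u\).

\paragraph{Normalized edges.}
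On the unit circle, \(K=1\) and \(r\) equals
\[
 c(u)=2\sin(u/2),\qquad\text{where}\qquad 0<c\le2,\quad c''=-c/4,\quad (c')^2=1-c^2/4 .
\]
We measure the edges of \(\gamma\) against these values by setting
\[
 F=h/c,\qquad \rho=|F|=r/c,\qquad \delta=1-\rho .
\]
Since \(0<r\le\min\{u,2\pi-u\}\), we have \(0<\rho\le\pi/2\).

\paragraph{Marginals.}
For a function \(\varphi\) on the strip that is \(2\pi\)-periodic in \(v\), put
\[
 \av{\varphi}(u)=\frac1{2\pi}\int_0^{2\pi}\varphi(s,s+u)\dd s .
\]
The \emph{edge marginal} at offset \(u\) is the distribution of \(\rho(s,s+u)\) when \(s\) is uniformly distributed.
We shall need only its first two moments, together with one auxiliary quantity.
Define
\[
 D=1-\av{\rho^2},\qquad Z=\av{|F_u|^2}.
\]
Finally, with \(\gamma(s)=\sum_{k\in\Z}\hat\gamma_ke^{iks}\), let
\begin{equation}\label{eq:Delta}
 \Delta(\gamma)=\sum_{k\in\Z}|k|\,(k^2-1)\,|\hat\gamma_k|^2\in[0,+\infty].
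\end{equation}

\begin{lemma}[Differentiation of averages]\label{lem:diff}
Let \(\varphi=\Psi(h,u)\), where \(\Psi\) is smooth on \((\R^N\setminus\{0\})\times(0,2\pi)\).
Then the distributional derivatives \(\varphi_s,\varphi_t,\varphi_{st}\) are locally bounded functions given by the chain rule.
In the sense of distributions on \((0,2\pi)\),
\[
 \av{\varphi_t}=-\av{\varphi_s}=\av{\varphi}',\qquad \av{\varphi_{st}}=-\av{\varphi}''.
\]
\end{lemma}
\begin{proof}
For smooth periodic \(\psi\) we have \(\av{\psi}'=\av{\psi_t}\) and \(\av{\psi_s+\psi_t}=0\).
This gives the identities when \(\gamma\) is smooth, whatever its speed.
Because \(h_{st}=0\), the chain-rule expressions for \(\varphi_s,\varphi_t,\varphi_{st}\) contain no second derivatives of \(\gamma\).
By injectivity, \(r\) is bounded away from zero when \(u\) lies in a compact subset of \((0,2\pi)\).
Mollifications of \(\gamma\) converge uniformly, and their derivatives converge boundedly almost everywhere.
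All the assertions therefore pass to the limit by dominated convergence.
\end{proof}

The inequality \(D\ge0\) in the next lemma is L\"uk\H{o}'s chord inequality~\cite{Luko}.
Its Fourier proof, in the manner of Hurwitz, is the main tool of~\cite{ACFGH}.
We need a differential identity for \(D\) as well.

\begin{lemma}[The second moment]\label{lem:second}
The functions \(D\) and \(Z\) are continuous and nonnegative on \((0,2\pi)\).
They satisfy
\begin{equation}\label{eq:ODE}
 \frac{D}{c^2}=2Z+\frac12D''
\end{equation}
in the sense of distributions, and
\begin{equation}\label{eq:intZ}
 \int_0^{2\pi}Z\dd u=\frac\pi6\,\Delta(\gamma).
\end{equation}
\end{lemma}
\begin{proof}
Let \(U_k(u)=\sin(ku/2)/\sin(u/2)\).
As functions of \(v\), the maps \(F\) and \(F_u\) have Fourier coefficients \(i\hat\gamma_kU_k(u)\) and \(i\hat\gamma_kU_k'(u)\).
Unit speed gives \(\sum k^2|\hat\gamma_k|^2=1\).
By Parseval's identity,
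\[
 D=\sum_k|\hat\gamma_k|^2\,(k^2-U_k^2),\qquad Z=\sum_k|\hat\gamma_k|^2\,(U_k')^2 .
\]
We have \(|U_k|\le|k|\) everywhere, and \(|U_k'|\le C|k|\) on each compact subset of \((0,2\pi)\).
So both series have nonnegative terms and converge locally uniformly.

Let \(k\ne0\).
Away from the zeros of \(U_k\),
\[
 -(\log|U_k|)''=\frac{k^2}{4\sin^2(ku/2)}-\frac1{4\sin^2(u/2)} .
\]
Multiplying by \(U_k^2\) and using continuity, we obtain on all of \((0,2\pi)\)
\[
 \frac{k^2-U_k^2}{c^2}=(U_k')^2-U_kU_k''=2(U_k')^2+\frac12\,(k^2-U_k^2)''.
\]
Summation gives~\eqref{eq:ODE}.

For \(k\ge1\) we have \(U_k=\sum_je^{iju}\), where \(j\) runs from \(-(k-1)/2\) to \((k-1)/2\) in unit steps.
Hence \(\int_0^{2\pi}(U_k')^2\dd u=2\pi\sum_jj^2=\frac\pi6k(k^2-1)\).
Since \(U_{-k}=-U_k\), this proves~\eqref{eq:intZ}.
\end{proof}

\subsection{Comparison with the multipoint density}

Differentiating \(r_t=h\cdot\tau(t)/r\) with respect to \(s\) gives
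\[
 r_{st}=-\frac{r^2\,\tau(s)\cdot\tau(t)-(h\cdot\tau(s))(h\cdot\tau(t))}{r^3}
 =-\frac{(\tau(s)\wedge h)\cdot(\tau(t)\wedge h)}{r^3},
\]
a formula familiar from integral geometry; compare~\cite{Pohl}.
The numerator is the inner product of the area elements of the two faces adjacent to our edge.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
 4\,|r_{st}|\le K\,r\qquad\text{almost everywhere}.
\end{equation}
We first use this to control short edges.

\begin{lemma}[Short edges]\label{lem:short}
Let \(0\le\beta<1\) and suppose that \(\int_0^{2\pi}c^{-\beta}\av K\dd u<\infty\).
Then \(\av\delta\ge0\) and
\[
 \int_0^{2\pi}c^{-2-\beta}\av\delta\dd u<\infty .
\]
\end{lemma}
\begin{proof}
The identity \(2\av\delta=D+\av{\delta^2}\) shows that \(\av\delta\ge0\).
Put \(f(u)=u-\av r(u)\ge0\).
Since \(\gamma\) is differentiable with unit speed almost everywhere, dominated convergence gives \(f(u)/u\to0\) as \(u\to0\).
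By Lemma~\ref{lem:diff} and~\eqref{eq:key},
\[
 |f''|=|\av{r_{st}}|\le\tfrac14\,u\av K ,
\]
which is integrable on \((0,\pi)\).
Thus \(f'\) has a limit at \(0\), and this limit must be zero.
It follows that \(f(u)\le u\int_0^u|f''(w)|\dd w\).
By Tonelli's theorem and the bound \(c(w)\le w\),
\[
 \int_0^\pi\frac{f(u)}{u^{3+\beta}}\dd u\le\int_0^\pi\frac{|f''(w)|}{w^{1+\beta}}\dd w\le\frac14\int_0^\pi c^{-\beta}\av K\dd w<\infty .
\]
On \((0,\pi]\) we have \(\av\delta=(c-\av r)/c\le f/c\) and \(c\ge2u/\pi\).
This proves integrability on \((0,\pi]\).
Both \(c\) and \(\av\delta\) are invariant under \(u\mapsto2\pi-u\), which completes the proof.
\end{proof}

The next proposition is the central step.
It bounds the averaged multipoint density from below by quantities that are at most quadratic in the edge, and both sides vanish on the circle.

\begin{proposition}[Comparison with the edge marginal]\label{prop:comparison}
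Let \(1\le a\le2\), and set \(G=\delta+\frac a2\delta^2\) and \(m=\av G\).
Then
\begin{equation}\label{eq:m}
 0\le\tfrac12D\le m\le3\av\delta ,
\end{equation}
and, in the sense of distributions on \((0,2\pi)\),
\begin{equation}\label{eq:comparison}
 \frac14\bigl(\av{K\rho^{1-a}}-1\bigr)\ \ge\ \frac{(cm)''}{c}+\frac a8D-aZ .
\end{equation}
\end{proposition}
\begin{proof}
Since \(1-\rho^2=2\delta-\delta^2\), we have
\[
 G=\frac12(1-\rho^2)+\frac{1+a}2\,\delta^2=(1+a)\,\delta-\frac a2(1-\rho^2).
\]
Averaging and using \(D\ge0\) gives~\eqref{eq:m}.

We claim that \(|1+a\delta|\le\rho^{-a}\).
The bound \(1+a\delta\le\rho^{-a}\) is the tangent-line inequality for the convex function \(\rho^{-a}\) at \(\rho=1\).
In the other direction, \(\rho\le\pi/2\) gives
\[
 -(1+a\delta)\le\pi-3<(2/\pi)^2\le\rho^{-a}.
\]
Together with~\eqref{eq:key}, the claim yields
\begin{equation}\label{eq:pointwise}
 \frac14K\rho^{1-a}\ge\rho^{-a}\,\frac{|r_{st}|}{c}\ge(1+a\delta)\,\frac{r_{st}}c .
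\end{equation}

From \(r=c(u)(1-\delta)\) we compute
\[
 \frac{r_{st}}c=\frac{1-\delta}4+\frac{c'}c(\delta_t-\delta_s)-\delta_{st}.
\]
Moreover,
\begin{gather*}
 G_t-G_s=(1+a\delta)(\delta_t-\delta_s),\qquad G_{st}=(1+a\delta)\delta_{st}+a\,\delta_s\delta_t,\\
 (1+a\delta)(1-\delta)=1+\frac a2(1-\rho^2)-G .
\end{gather*}
Therefore
\begin{equation}\label{eq:divergence}
 (1+a\delta)\frac{r_{st}}c=\frac14+\frac a8(1-\rho^2)-\frac G4+\frac{c'}c(G_t-G_s)-G_{st}+a\,\delta_s\delta_t .
\end{equation}
Since \(\delta=1-|F|\), the last product satisfies
\[
 \delta_s\delta_t=\tfrac14\delta_v^2-\delta_u^2\ge-|F_u|^2 .
\]
We average~\eqref{eq:pointwise} and~\eqref{eq:divergence} and apply Lemma~\ref{lem:diff} to \(G\).
This gives
\[
 \frac14\av{K\rho^{1-a}}\ge\frac14+\frac a8D-\frac m4+\frac{2c'}c\,m'+m''-aZ .
\]
The three terms containing \(m\) add up to \((cm)''/c\).
\end{proof}

\section{Minimality of the circle}\label{sec:circle}

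\subsection{A sharp weighted inequality}

The term \(-aZ\) in~\eqref{eq:comparison} has the unfavourable sign.
Identity~\eqref{eq:ODE} will show that, after integration, it uses up at most half of the other terms.

\begin{proposition}[Integrated comparison]\label{prop:integrated}
Let \(0\le\beta<1\) and \(1\le a\le1+\beta\).
Then every loop satisfies
\[
 \int_0^{2\pi}c^{-\beta}\bigl(\av{K\rho^{1-a}}-1\bigr)\dd u\ \ge\ 4\int_0^{2\pi}c^{-\beta}Z\dd u .
\]
\end{proposition}
\begin{proof}
The weight \(c^{-\beta}\) is integrable, so the left-hand side is well defined, and we may assume that it is finite.
Since \(\rho^{a-1}\le\pi/2\), Lemma~\ref{lem:short} applies.
With~\eqref{eq:m} it gives
\begin{equation}\label{eq:finite}
 \int_0^{2\pi}c^{-2-\beta}(m+D)\dd u<\infty .
\end{equation}
For \(b\ge0\) we have, because \(c\le2\),
\begin{equation}\label{eq:convex}
 (c^{-b})''=c^{-b}\Bigl(\frac{b(b+1)}{c^2}-\frac{b^2}4\Bigr)\ge0 .
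\end{equation}
Fix a smooth function \(\chi:\R\to[0,1]\) that vanishes on \((-\infty,1]\) and equals \(1\) on \([2,\infty)\), and put \(\chi_\varepsilon=\chi(c/\varepsilon)\).
Then \((\chi_\varepsilon c^{-b})''\to(c^{-b})''\) pointwise as \(\varepsilon\to0\), and \(|(\chi_\varepsilon c^{-b})''|\le C_b\,c^{-b-2}\) uniformly in \(\varepsilon\).

First we test~\eqref{eq:ODE} with \(\chi_\varepsilon c^{-\beta}\).
By~\eqref{eq:finite}, dominated convergence applies to the terms containing \(D\).
Fatou's lemma and~\eqref{eq:convex} then give
\begin{equation}\label{eq:half}
 2\int_0^{2\pi}c^{-\beta}Z\dd u\le\int_0^{2\pi}c^{-2-\beta}D\dd u-\frac12\int_0^{2\pi}(c^{-\beta})''D\dd u\le\int_0^{2\pi}c^{-2-\beta}D\dd u .
\end{equation}

Next we test~\eqref{eq:comparison} with the same function.
By~\eqref{eq:finite} and~\eqref{eq:half}, every term converges, and we obtain
\begin{equation}\label{eq:tested}
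 \frac14\int_0^{2\pi}c^{-\beta}\bigl(\av{K\rho^{1-a}}-1\bigr)\dd u
 \ge\int_0^{2\pi}\Bigl(cm\,(c^{-1-\beta})''+\frac a8\,c^{-\beta}D-a\,c^{-\beta}Z\Bigr)\dd u .
\end{equation}
We use in turn \(m\ge D/2\) with~\eqref{eq:convex}, then \(\frac18\le\frac1{2c^2}\) with \(a\le(1+\beta)^2\), and finally \(a\le1+\beta\):
\begin{align*}
 cm\,(c^{-1-\beta})''+\frac a8\,c^{-\beta}D
 &\ge c^{-\beta}D\,\Bigl(\frac{(1+\beta)(2+\beta)}{2c^2}-\frac{(1+\beta)^2-a}8\Bigr)\\
 &\ge c^{-\beta}D\,\frac{1+\beta+a}{2c^2}\ \ge\ a\,c^{-2-\beta}D .
\end{align*}
By~\eqref{eq:half}, the right-hand side of~\eqref{eq:tested} is therefore at least \(a\int_0^{2\pi}c^{-\beta}Z\dd u\).
As \(a\ge1\), the proof is complete.
\end{proof}

\subsection{Uniqueness and stability}

The unit circle has energy \(\Sy_{p,\beta}^{\circ}=2\pi\int_0^{2\pi}c^{-\beta}\dd u\).

\begin{theorem}[Circles minimize the symmetrized energies]\label{thm:main}
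Let \(N\ge2\), \(p\ge2\) and \(0\le\beta<1\).
Every loop \(\gamma:\T\to\R^N\) satisfies
\begin{equation}\label{eq:main}
 \Sy_{p,\beta}(\gamma)\ \ge\ \Sy^\circ_{p,\beta}+\frac{2^{1-\beta}\pi^2p}{3}\,\Delta(\gamma),
\end{equation}
with \(\Delta\) as in~\eqref{eq:Delta}.
Moreover, \(\Sy_{p,\beta}(\gamma)=\Sy^\circ_{p,\beta}\) if and only if \(\gamma\) is a round circle.
\end{theorem}
\begin{proof}
Let \(a=1+2\beta/p\), so that \(1\le a\le1+\beta\).
By convexity of \(x\mapsto x^{p/2}\),
\[
 K^{p/2}r^{-\beta}=c^{-\beta}\bigl(K\rho^{1-a}\bigr)^{p/2}\ge c^{-\beta}\Bigl(1+\frac p2\bigl(K\rho^{1-a}-1\bigr)\Bigr).
\]
We integrate and apply Proposition~\ref{prop:integrated}, the bound \(c\le2\), and~\eqref{eq:intZ}:
\[
 \Sy_{p,\beta}(\gamma)-\Sy^\circ_{p,\beta}\ge4\pi p\int_0^{2\pi}c^{-\beta}Z\dd u\ge4\pi p\,2^{-\beta}\,\frac\pi6\,\Delta(\gamma).
\]
This is~\eqref{eq:main}.
If the left-hand side vanishes, then \(\Delta(\gamma)=0\), so \(\gamma(s)=\hat\gamma_0+w_1\cos s+w_2\sin s\) for some \(w_1,w_2\in\R^N\).
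Unit speed forces \(w_1,w_2\) to be orthonormal.
\end{proof}

\begin{corollary}[The conjecture of Strzelecki, Szuma\'nska and von der Mosel]
For \(p\ge2\), every simple closed rectifiable curve of length \(L\) in \(\R^N\) satisfies
\[
 \E_p^{\rm sym}\ge(2\pi)^pL^{2-p},
\]
with equality only for round circles.
Thus \(\E_p^{\rm sym}\) is basic.
\end{corollary}
\begin{proof}
Take \(\beta=0\) in Theorem~\ref{thm:main} and rescale.
\end{proof}

The class of curves in~\cite{SSvdM} formally permits self-intersections.
This makes no difference in the range \(p>2\) of the conjecture, because curves of finite energy in that class are simple~\cite[Sections~1 and~2]{SSvdM}.

Write \([\gamma]_{3/2}^2=\sum_k|k|^3|\hat\gamma_k|^2\) for the squared \(H^{3/2}\)-seminorm.

\begin{corollary}[Stability]\label{cor:stability}
Under the assumptions of Theorem~\ref{thm:main}, there is a unit-speed round circle \(o:\T\to\R^N\) with
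\[
 [\gamma-o]_{3/2}^2\le2\bigl(\Sy_{p,\beta}(\gamma)-\Sy^\circ_{p,\beta}\bigr).
\]
\end{corollary}
\begin{proof}
Let \(\|\cdot\|\) be the \(L^2\)-norm for the normalized measure on \(\T\).
Write \(\gamma=\hat\gamma_0+e+z\), where \(e(s)=A(\cos s,\sin s)^\top\) with \(A\in\R^{N\times2}\), and \(z\) contains the modes \(|k|\ge2\).
Comparing coefficients gives
\[
 [z]_{3/2}^2\le\tfrac43\Delta(\gamma),\qquad \|z'\|^2\le\tfrac23\Delta(\gamma).
\]
The singular values \(\lambda_1,\lambda_2\) of \(A\) satisfy \(\lambda_1^2+\lambda_2^2=2\|e'\|^2\le2\), so \(|e'|\le\sqrt2\).
Since \(|e'+z'|=1\), it follows that \(\bigl||e'|^2-1\bigr|\le(1+\sqrt2)|z'|\).

Put \(x_i=\lambda_i^2-1\).
Up to a shift in \(s\), we have \(|e'|^2-1=x_1\sin^2s+x_2\cos^2s\).
The mean square of this function is \((3x_1^2+2x_1x_2+3x_2^2)/8\ge(x_1^2+x_2^2)/4\).
Let \(o\) be the circle centred at \(\hat\gamma_0\) obtained by replacing both singular values of \(A\) by \(1\).
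Then
\[
 \|e'-o'\|^2=\frac12\sum_i(\lambda_i-1)^2\le\frac12\sum_ix_i^2\le2(1+\sqrt2)^2\|z'\|^2\le8\Delta(\gamma).
\]
Hence \([\gamma-o]_{3/2}^2=\|e'-o'\|^2+[z]_{3/2}^2\le10\Delta(\gamma)\).
The coefficient of \(\Delta(\gamma)\) in~\eqref{eq:main} is at least \(2\pi^2/3>5\).
\end{proof}

\section{Detection of the unknot at the critical exponent}\label{sec:unknot}

In this section \(\kappa\) stands for \(\kappa(\gamma(s_0),\gamma(s_1),\gamma(s_2))\), and \(r_{ij}=|\gamma(s_i)-\gamma(s_j)|\).
At \(p=3\) a knot can shrink to a point with bounded energy.
Minimality of the circle therefore does not by itself produce a gap, and we need an estimate on subarcs of any size.

\subsection{Comparison with a two-point energy}

For a measurable set \(J\subset\T\) of measure \(\ell>0\), consider the two-point energy
\[
 I(J)=\frac1{2\ell}\int_{J^2}r_{01}^2\dd s_0\dd s_1=\min_{y\in\R^N}\int_J|\gamma(s)-y|^2\dd s .
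\]
The next proposition combines known ingredients.
The symmetrization is that of Melnikov and Verdera~\cite{MV}, the constant \(\pi^2/3\) appears in the work of Tolsa and Verdera~\cite{TV}, and the test against dilations is the argument behind Voiculescu's free Cram\'er--Rao inequality~\cite{Voiculescu}.
We give the full proof because we need it for arbitrary pieces of nonsmooth space curves.

\begin{proposition}[Three-point control of the edges]\label{prop:three}
For every loop and every measurable \(J\subset\T\) of measure \(\ell>0\),
\[
 \int_{J^3}\kappa^2\ \ge\ \frac{3\ell^4}{2I(J)}-2\pi^2\ell .
\]
\end{proposition}
\begin{proof}
For an integer \(M\ge1\), let \(J_M\) be the set of \(s\in J\) such that \(|\gamma(t)-\gamma(s)|\ge\operatorname{dist}_\T(s,t)/M\) for all \(t\in\T\).
By injectivity, each \(s\in J\) at which \(\gamma'(s)\) exists and has unit length belongs to some \(J_M\).
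So these sets increase to \(J\) up to a null set, and both sides of the inequality pass to the limit.
We may therefore assume that \(J=J_M\).

Define
\[
 R_\varepsilon(s_0)=\int_{\{s_1\in J:\ r_{01}>\varepsilon\}}\frac{\gamma(s_0)-\gamma(s_1)}{r_{01}^2}\dd s_1 .
\]
The kernel is antisymmetric.
Hence, for any \(y\in\R^N\),
\[
 \int_JR_\varepsilon\cdot(\gamma-y)\dd s_0=\frac12\bigl|\{(s_0,s_1)\in J^2:r_{01}>\varepsilon\}\bigr|\longrightarrow\frac{\ell^2}2 .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CR}
 \liminf_{\varepsilon\to0}\int_J|R_\varepsilon|^2\ge\frac{\ell^4}{4I(J)} .
\end{equation}

We now expand \(\int_J|R_\varepsilon|^2\) as a triple integral over \(\{r_{01}>\varepsilon,\ r_{02}>\varepsilon\}\), and split it according to the length of the third edge.
The part with \(r_{12}>\varepsilon\) has a symmetric domain.
The law of cosines, Heron's formula and~\eqref{eq:menger} give Melnikov's identity
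\[
 \sum_{\rm cyclic}\frac{(x_0-x_1)\cdot(x_0-x_2)}{|x_0-x_1|^2\,|x_0-x_2|^2}=\frac12\,\kappa(x_0,x_1,x_2)^2 .
\]
So this part is at most \(\frac16\int_{J^3}\kappa^2\).

The part with a short third edge is at most
\[
 T_\varepsilon=\int_{J^3}\frac{\mathbf 1_{\{r_{01}>\varepsilon,\ r_{02}>\varepsilon,\ r_{12}\le\varepsilon\}}}{r_{01}\,r_{02}}\dd s_0\dd s_1\dd s_2 .
\]
Substitute \(s_i=s_0+\varepsilon\xi_i\) for \(i=1,2\), with \(\varepsilon|\xi_1|\le\pi\) and \(\varepsilon|\xi_2-\xi_1|\le\pi\).
On the domain of integration,
\[
 |\xi_1|>1,\qquad |\xi_1-\xi_2|\le M,\qquad r_{01}\ge\varepsilon|\xi_1|/M,\qquad r_{02}\ge r_{01}/2 .
\]
The new integrand is \(\varepsilon^2/(r_{01}r_{02})\) on this domain.
It is dominated by
\[
 2M^2\xi_1^{-2}\,\mathbf 1_{\{|\xi_1|>1,\ |\xi_1-\xi_2|\le M\}},
\]
which is integrable on \(J\times\R^2\).
For almost every \(s_0\) we have \(r_{0i}/\varepsilon\to|\xi_i|\) and \(r_{12}/\varepsilon\to|\xi_1-\xi_2|\).
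The reverse Fatou lemma yields
\[
 \limsup_{\varepsilon\to0}T_\varepsilon
 \le\ell\int_{\{|\xi_1|\ge1,\ |\xi_2|\ge1,\ |\xi_1-\xi_2|\le1\}}\frac{\mathrm d\xi_1\dd\xi_2}{|\xi_1\xi_2|}
 =4\ell\int_1^\infty\log\Bigl(1+\frac1\xi\Bigr)\frac{\mathrm d\xi}\xi=\frac{\pi^2}3\,\ell .
\]
Together with~\eqref{eq:CR}, this gives \(\frac{\ell^4}{4I(J)}\le\frac16\int_{J^3}\kappa^2+\frac{\pi^2}3\ell\).
\end{proof}

\begin{corollary}[Arcs with a short chord]\label{cor:arc}
Let \(J\subset\T\) be an arc of length \(\ell\in(0,2\pi]\), and let \(d\) be the distance between the images of its endpoints.
Then
\[
 \int_{J^3}\kappa^2\ \ge\ 2\pi^2\ell\,\Bigl(\frac3{(1+d/\ell)^3}-1\Bigr).
\]
\end{corollary}
\begin{proof}
Close the arc by its chord.
The result is a closed unit-speed curve of length \(\ell+d\), not necessarily simple.
By Wirtinger's inequality, the integral along it of the squared distance to its centroid is at most \((\ell+d)^3/4\pi^2\).
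Hence \(I(J)\le(\ell+d)^3/4\pi^2\), and Proposition~\ref{prop:three} applies.
\end{proof}

Taking \(J=\T\) and using H\"older's inequality, we find that every loop satisfies
\begin{equation}\label{eq:DS}
 \M_p(\gamma)\ge(2\pi)^3\qquad(p\ge2).
\end{equation}
For \(C^1\) loops this is the inequality of Dohmen and Scholtes~\cite{DS}, and we claim no novelty for it.

\subsection{The energy gap}

The only topological input is the following theorem of Denne and Sullivan~\cite{DenneSullivan}:
\begin{quote}
if a loop \(\gamma:\T\to\R^3\) is a nontrivial tame knot, then its distortion satisfies
\begin{equation}\label{eq:distortion}
 \sup_{s\ne t}\frac{\operatorname{dist}_\T(s,t)}{|\gamma(s)-\gamma(t)|}\ge\frac{5\pi}3 .
\end{equation}
\end{quote}

\begin{theorem}[Unknot detection]\label{thm:gap}
Let \(\mathcal K\) be a nontrivial tame knot class in \(\R^3\).
\begin{enumerate}
\item If \(p\ge3\), every loop in \(\mathcal K\) satisfies
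\[
 \M_p(\gamma)\ge\Bigl(\frac{41}{40}\Bigr)^{p/3}(2\pi)^3 .
\]
\item If \(2\le p<3\), the infimum of \(\M_p\) over loops in \(\mathcal K\) is \((2\pi)^3\).
\end{enumerate}
Thus, for \(p\ge2\), the energy \(\M_p\) detects the unknot among tame knots if and only if \(p\ge3\).
\end{theorem}
\begin{proof}
{\bfseries Case \(p\ge3\).}
By H\"older's inequality it suffices to take \(p=3\).
Let \(\mu\) be the normalized Lebesgue measure on \(\T^3\).
For \(x\ge0\) put
\[
 \phi(x)=(\sqrt x-1)_+^2\bigl(\sqrt x+\tfrac12\bigr).
\]
Since \((\sqrt x-1)^2(\sqrt x+\frac12)=x^{3/2}-\frac32x+\frac12\), the function \(\phi\) is convex and nondecreasing, and
\[
 \kappa^3\ge1+\tfrac32(\kappa^2-1)+\phi(\kappa^2).
\]
By~\eqref{eq:DS} with \(p=2\), it follows that
\begin{equation}\label{eq:gain}
 \int\kappa^3\dd\mu\ge1+\int\phi(\kappa^2)\dd\mu .
\end{equation}

We have \(5\pi/3>1/0.192\).
By~\eqref{eq:distortion}, there are two points that divide \(\T\) into arcs \(J_1,J_2\) of lengths \(2\pi\theta_1,2\pi\theta_2\), with \(\theta_1+\theta_2=1\), and whose chord satisfies \(d\le0.192\cdot2\pi\theta_i\) for both \(i\).
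Let \(b=0.62\).
Since \(1.192^3<1.694\), Corollary~\ref{cor:arc} shows that the mean of \(\kappa^2\) over \(J_i^3\) is at least
\[
 \frac1{2\theta_i^2}\Bigl(\frac3{1.694}-1\Bigr)>\frac{0.385}{\theta_i^2}>\frac{b^2}{\theta_i^2}.
\]
As \(\mu(J_i^3)=\theta_i^3\), Jensen's inequality gives
\[
 \int_{J_i^3}\phi(\kappa^2)\dd\mu\ge\theta_i^3\,\phi\bigl(b^2/\theta_i^2\bigr)=\psi(\theta_i),
 \qquad\text{where}\qquad \psi(\theta)=(b-\theta)_+^2\bigl(b+\tfrac\theta2\bigr).
\]
This lower bound stays positive as \(\theta_i\to0\).
The function \(\psi\) is convex on \([0,1]\), because \(\psi''(\theta)=3\theta\) on \((0,b)\) and \(\psi(b)=\psi'(b)=0\).
The sets \(J_1^3\) and \(J_2^3\) overlap in a null set.
Hence
\[
 \int\phi(\kappa^2)\dd\mu\ge\psi(\theta_1)+\psi(\theta_2)\ge2\psi(\tfrac12)=2\cdot0.12^2\cdot0.87>\frac1{40},
\]
and~\eqref{eq:gain} proves the first assertion.

\medskip
{\bfseries Case \(2\le p<3\).}
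The lower bound is~\eqref{eq:DS}.
For the upper bound we use the standard device of tying a small knot in a circle.
Represent \(\mathcal K\) by a smooth long knot \(\eta:\R\to\R^3\) with \(\eta(s)=(s,0,0)\) for \(|s|\ge1\) and \(|\eta(s)|<1\) for \(|s|<1\).
Put
\[
 \Phi(x)=\bigl((1-x_2)\cos x_1,\ (1-x_2)\sin x_1,\ x_3\bigr),\qquad
 \gamma_\varepsilon(s)=\Phi\bigl(\varepsilon\eta(s/\varepsilon)\bigr),\quad|s|\le\pi .
\]
The map \(\eta\) is bi-Lipschitz, and \(\Phi\) is an orientation-preserving bi-Lipschitz embedding of \(\T\times B_{1/2}\), where \(B_{1/2}\subset\R^2\) is the disc of radius \(1/2\).
So, for small \(\varepsilon\), the curve \(\gamma_\varepsilon\) is a smooth knot in \(\mathcal K\), and it is bi-Lipschitz uniformly in \(\varepsilon\).
It agrees with the unit circle for \(|s|\ge\varepsilon\), and \(|\gamma_\varepsilon''|\le C/\varepsilon\).

If a triple of parameters has diameter \(\Lambda\) in \(\T\), then
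\[
 \kappa\le C/\max\{\varepsilon,\Lambda\}.
\]
Indeed, the circumradius is at least half of the longest side, which gives \(\kappa\le C/\Lambda\).
If \(\Lambda\le\varepsilon\), order the parameters and let \(w_1,w_2\) be the two consecutive difference quotients of \(\gamma_\varepsilon\).
Then \(|w_1\wedge w_2|\le|w_1|\,|w_1-w_2|\le C\Lambda/\varepsilon\), and~\eqref{eq:menger} gives \(\kappa\le C/\varepsilon\).

Fix \(q\in(p,3)\), so that \(q>2\) and \(\kappa^p\le1+\kappa^q\).
The triples with at least one parameter in \([-\varepsilon,\varepsilon]\) contribute at most
\[
 C\varepsilon+C\varepsilon\int_0^\pi\frac{\Lambda\dd\Lambda}{\max\{\varepsilon,\Lambda\}^q}\le C\varepsilon^{3-q}
\]
to the energy, computed with respect to arclength.
On all other triples \(\kappa=1\), and they contribute at most \((2\pi)^3\).
The length of \(\gamma_\varepsilon\) tends to \(2\pi\).
After rescaling and reparametrizing, we obtain loops in \(\mathcal K\) whose energies tend to \((2\pi)^3\).
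\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

Passing from a multipoint energy to the moments of one edge has given a sharp inequality for the symmetrized tangent-point energies and a scale-invariant gap for Menger curvature.
Together with~\cite{Volkmann,DS}, Theorem~\ref{thm:main} shows that all four energies in the conjecture of~\cite{SSvdM} are basic.

Several questions are not answered here.
The circle minimizes \(\E_p^{\rm sym}\) for \(p\ge2\) but, by Remark~\ref{rem:p1}, not for \(p=1\), and we do not know where the transition occurs.
The constant \(41/40\) has not been optimized, and Theorem~\ref{thm:gap} inherits its restriction to tame knots from~\eqref{eq:distortion}.
Finally, we have not addressed whether the scale-invariant energies \(\M_3\) and \(\E_2^{\rm sym}\) attain their infima in nontrivial knot classes.

\end{document}
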